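\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\n}{\mathfrak{n}}
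\newcommand{\sn}{\mathrm{sn}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Log}{Log}

\begin{document}
\title{Local Picard Group of Arbitrary Binoid Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute
\[\H^j_{\mathrm{Zar}}(\Spec^\bullet\KK[M],\O^*)\]
for every finitely generated commutative pointed monoid $M$, every field $\KK$ and every $j$, by means of an explicit complex of three sheaves on the finite poset of faces of $M$. For $j=1$ this gives the local Picard group. The monoid need not be cancellative, torsion-free, reduced or seminormal. If it is cancellative and torsion-free, the answer is the direct sum of a combinatorial part, a part with coefficients in $\KK^*$, and a part that measures the failure of seminormality. This extends the formula of Alberelli and Brenner for Stanley-Reisner rings.
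\end{abstract}

\section*{Introduction}

The \emph{local Picard group} of a singularity classifies the line bundles on its punctured spectrum. It is the first of the Zariski cohomology groups of the sheaf of units, and we want to determine all of them for the algebra $\KK[M]$ of a \emph{binoid} $(M,+,0,\infty)$, that is, of a commutative monoid with an absorbing element. For finitely generated $M$, these algebras are the quotients of polynomial rings by ideals generated by monomials and differences of monomials.

Alberelli and Brenner \cite{AB} asked how far these groups are determined by the finite space $\Spec^\bullet M$, and how they depend on the field. For the Stanley-Reisner ring of a simplicial complex $\triangle$ with vertex set $V$ they proved
\begin{equation}\label{eq:AB}
\H^j(\Spec^\bullet\KK[\triangle],\O^*)\cong\bigoplus_{v\in V}\widetilde{\H}^{j-1}(\lk_\triangle(v),\ZZ)\oplus\H^j(\triangle,\KK^*)\,,
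\end{equation}
where the first summand is $\H^j(\Spec^\bullet M,\O_M^*)$. For an arbitrary monomial ideal they obtained a further summand, the cohomology of the units congruent to $1$ modulo nilpotents. Normal toric varieties had been treated by DeMeyer, Ford and Miranda in 1992 \cite{DFM}. For the purely combinatorial Picard group see \cite{FW} and \cite{Pi}.

In the toric and the monomial case the coordinate covering is acyclic for $\O^*$. In general it is not, as the cuspidal cubic shows. Much is known about $\H^1$ of the affine pieces. Gubeladze proved in 1988 \cite{Gu} that finitely generated projective modules over seminormal affine monoid algebras are free. Dayton in 1989 \cite{Da} and Roberts and Singh in 1993 \cite{RS} described the effect of seminormalization on line bundles in characteristic zero by an exponential map; see \cite{Si} for positive characteristic. To pass to the punctured spectrum we need more. First, we must control the higher Zariski cohomology of the affine pieces, although pushforward along a finite map is not exact in this topology. Second, units and line bundles must be described together, by one complex that is compatible with localization.

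\subsection*{Main results}

We begin by constructing the seminormalization $M^{\sn}$ of an arbitrary finitely generated binoid. The map $M\to M^{\sn}$ need not be injective or surjective, but Lemma~\ref{lem:core} provides a common subbinoid over which both are subintegral. In Theorem~\ref{thm:acyclic} we prove that $\O^*$ is acyclic on $\Spec\KK[M^{\sn}]$. In Proposition~\ref{prop:sub} we express the change of units in a subintegral extension through the groups
\[\W(M)=\KK[M]\quad\text{in characteristic }0,\qquad \W(M)=C[M]/(p-\phi)C[M]\quad\text{in characteristic }p\,.\]
Here $C$ is a Cohen ring of $\KK$ (the Witt vectors, if $\KK$ is perfect) and $\phi$ lifts the Frobenius. It follows in Corollary~\ref{cor:affine} that $\H^j(\Spec\KK[M],\O^*)=0$ for all $M$ and all $j\geq2$.

Our main result is Theorem~\ref{thm:main}. It states, without any hypothesis on the finitely generated binoid $M$ or the field $\KK$, that
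\[\H^j(\Spec^\bullet\KK[M],\O^*)\cong\HH^j\bigl(\Spec^\bullet M,\ \A\to\T\oplus\cL\oplus\W\to\W^{\sn}\bigr)\,.\]
On the right, the topology is refined to take account of idempotents, and $\T$ is the sheaf of locally monomial units. The explicit correction terms $\A$ and $\cL$ vanish unless the characteristic is $p>0$ and some localization of $M$ has a unit of order $p$. Under the standing assumptions of \cite{AB}, namely for $M$ cancellative and torsion-free, Corollary~\ref{cor:ctf} gives
\[\H^j(\Spec^\bullet\KK[M],\O^*)\cong\H^j(\Spec^\bullet M,\O^*_M)\oplus\H^j(\Spec^\bullet M,\KK^*)\oplus\HH^j(\Spec^\bullet M,\W\to\W^{\sn})\,.\]
The last summand vanishes for seminormal $M$, for instance for seminormal toric face rings, and \eqref{eq:AB} is a special case. Finally, in Corollary~\ref{cor:monomial} we evaluate the last summand for monomial ideals over perfect fields in terms of simplicial cochains.

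\section{Binoids and their spectra}

\subsection{Definitions}

All binoids are commutative and finitely generated, $\KK$ is a field of characteristic $p\geq0$, and the cohomology of schemes is Zariski cohomology. For a ring $C$, the algebra $C[M]$ has the basis $T^a$, $a\neq\infty$, and $T^\infty=0$.

A \emph{face} of $M$ is the complement of a prime ideal, that is, a submonoid $F\not\ni\infty$ such that $a+b\in F$ implies $a,b\in F$. It is generated by the generators of $M$ that it contains; let $s_F$ be their sum. We identify $\Spec M$ with the finite set of faces. The open sets are those closed under enlarging faces, and $\Spec^\bullet M$ consists of the faces other than $M^*$. The units of the localization $M_F$ form the difference group $G_F$ of $F$, which is the stalk of $\O_M^*$ at $F$. The map $F\to G_F$, $a\mapsto\bar a$, need not be injective. We write the torsion subgroup of $G_F$ as $A_F\oplus B_F$, where $A_F$ is the $p$-primary part ($A_F=0$ if $p=0$). We call $M$ \emph{tame} if all $A_F$ vanish.

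For $X=\Spec\KK[M]$ there is a continuous map
\[\lambda:X\longrightarrow\Spec M,\qquad x\longmapsto\{a\mid T^a(x)\neq0\}\,,\]
whose fibre over $F$ is $\Spec\KK[G_F]$. We put $U_\KK=\lambda^{-1}(U)$ and $\Spec^\bullet\KK[M]=(\Spec^\bullet M)_\KK$. If $M^*=0$, the latter is the complement of the origin.

Let $\sigma_F$ be the cone spanned by $F$ in $G_F\otimes\RR$. We denote by $\widetilde F$ and $\inte F$ the preimages in $G_F$ of $\sigma_F$ and of its interior. An element $a$ that is not nilpotent lies in a smallest face, namely
\[F(a)=\{b\mid na\in b+M\text{ for some }n\geq 1\}\,.\]
The set $F^\circ=\{a\mid F(a)=F\}$ is an ideal of the monoid $F$ and contains $s_F$. If $a\in F^\circ$ and $c\in F$, then all large multiples of $a$ lie in $c+F$. Taking $c=s_F$ shows that $\bar a\in\inte F$.

\begin{lemma}\label{lem:deep}
The monoid $\widetilde F$ is a finite union of translates of the image $\bar F$ of $F$. There is $c_F\in F^\circ$ such that $c_F+F\to G_F$ is injective, and its image contains all large multiples of any $g\in\inte F$.
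\end{lemma}
\begin{proof}
By Gordan's Lemma $\widetilde F$ is finitely generated, and each generator has a positive multiple in $\bar F$. This proves the first claim, and gives $h\in F$ with $\bar h+\widetilde F\subseteq\bar F$. The ring $\ZZ[G_F]$ is the localization of the noetherian ring $\ZZ[F]$ at $T^{s_F}$. So the kernel of $\ZZ[F]\to\ZZ[G_F]$ is killed by $T^{c_F}$, where $c_F=ks_F$ for some $k\geq 1$. Thus $\bar a=\bar b$ implies $c_F+a=c_F+b$, which is the injectivity. If $g\in\inte F$, then $ng-\bar c_F-\bar h\in\widetilde F$ for large $n$.
\end{proof}

\subsection{Seminormalization}

For affine monoids the seminormalization and its description by interiors of faces are classical, see \cite[Chapter 2]{BG}. For quotients of cancellative monoids see \cite{CHWW}. The following definition works in general.

\begin{definition}
Let $M^{\sn}$ be the binoid of sequences $b=(b_n)_{n\gg0}$ in $M$ with $b_n+b_m=b_{n+m}$, where sequences that agree for large $n$ are identified. Let $\iota:M\to M^{\sn}$ send $a$ to $(na)_n$. We call $M$ \emph{seminormal} if $\iota$ is bijective.
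\end{definition}

Note that $nb=\iota(b_n)$ for large $n$, because $nb_m=mb_n$.

\begin{lemma}\label{lem:sn}
\begin{enumerate}
\item There is an identification $M^{\sn}=\{\infty\}\sqcup\bigsqcup_F\inte F$. The sum of elements of $\inte F$ and $\inte F'$ is formed in $G_{F''}$, where $F''$ is the smallest face containing $F$ and $F'$, and is $\infty$ if there is no such face.
\item $M$ is seminormal if and only if it is reduced and $F^\circ\to\inte F$ is bijective for every $F$.
\item $M^{\sn}$ is finitely generated and seminormal.
\item Localizations of seminormal binoids, and their quotients by radical ideals, are seminormal.
\end{enumerate}
\end{lemma}
\begin{proof}
Any two terms of a sequence $b$ have a common multiple. So either $b_n=\infty$ for large $n$, or all $b_n$ lie in the same $F^\circ$. In the second case $g=\bar b_{n+1}-\bar b_n$ does not depend on $n$, and $\bar b_n=\bar b_{2n}-\bar b_n=ng$. Hence $g\in\inte F$. Since $b_n\in c_F+F$ for large $n$, Lemma~\ref{lem:deep} shows that $g$ determines $b$. Conversely, for $g\in\inte F$ the unique preimages of the $ng$ in $c_F+F$ form an additive sequence. This proves (1), and (2) follows since $\iota(a)=\bar a$ for $a\in F^\circ$.

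Each $\inte F$ is an ideal of $\widetilde F$, hence a finite union of translates of $\bar F$. So $M^{\sn}$ is finitely generated. Its faces are determined by their preimages in $M$, so they are the sets $F^{\sn}=\bigsqcup_{F'\subseteq F}\inte F'$, and $(F^{\sn})^\circ=\inte F$. A monoid has the same difference group as any nonempty ideal in it. Hence $F^{\sn}$ has the group $G_F$, and its cone is $\sigma_F$. Now (3) follows from (2).

For (4) we use (2) again. Passing to the quotient by a radical ideal removes some of the $F^\circ$ and does not change the remaining faces. The binoid $M_F$ is reduced, and its faces are the $F'_F$ with $F'\supseteq F$. The set $(F'_F)^\circ$ consists of the elements $a-ns_F$ with $a\in F'^\circ$ and $n\geq0$. It maps bijectively onto $\inte F'-\NN\bar s_F$, which is the preimage of the interior of the cone $\sigma_{F'}-\RR_{\geq0}\bar s_F$ of $F'_F$.
\end{proof}

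An inclusion $N\subseteq M$ is \emph{subintegral} if for every $a\in M$ all large multiples $na$ lie in $N$. In this case $F\mapsto F\cap N$ is a bijection on faces. It preserves the groups $G_F$, since $\bar a=(n+1)\bar a-n\bar a$. Hence the finite map $\Spec\KK[M]\to\Spec\KK[N]$ is bijective on each fibre of $\lambda$, so it is a homeomorphism. We regard the two structure sheaves as sheaves $\O_{\KK[N]}\subseteq\O_{\KK[M]}$ on the same space.

\begin{lemma}\label{lem:core}
There is a subbinoid $M_0\subseteq M$ on which $\iota$ is injective, such that $M_0\subseteq M$ and $M_0\subseteq M^{\sn}$ are subintegral.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_r$ generate $M$, and put $x_I=\sum_{i\in I}x_i$. Choose $m\geq1$ such that for every $I$ either $mx_I=\infty$, or $mx_I\in c_F+F$ for $F=F(x_I)$. Let $M_0$ be generated by the $nx_i$ with $m\leq n<2m$. It contains $na$ for all $a\in M$ and $n\geq m$. An element $a\neq\infty$ of $M_0$ has the form $\sum_{i\in I}n_ix_i$ with all $n_i\geq m$. So it is not nilpotent and lies in $c_F+F$ for $F=F(a)$. By Lemma~\ref{lem:deep} it is determined by $\iota(a)$. For $b\in M^{\sn}$, the set $\{n\mid nb\in\iota(M_0)\}$ is a submonoid of $\NN$ containing all products of two large integers. It therefore contains two coprime integers, and so all large ones.
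\end{proof}

\subsection{The fine topology}

Idempotents disconnect $\Spec\KK[M]$, but they do not disconnect $\Spec M$. We correct this by adding open sets.

\begin{definition}
Let $E_F\subseteq M_F$ be the ideal generated by all idempotents $e\neq0$, and put $M_{(F)}=M_F/E_F$. We write $F\preceq F'$ if $F\subseteq F'$ and $0$ is the only idempotent of $F'_F$. The open sets of the \emph{fine topology} on $\Spec M$ are the sets closed upwards under $\preceq$.
\end{definition}

The binoid $M_{(F)}$ has the unit group $G_F$ and no idempotents except $0$ and $\infty$. If $M$ is cancellative ($a+b=a+c\neq\infty$ implies $b=c$), then $M_{(F)}=M_F$ and the fine topology is the usual one.

\begin{lemma}\label{lem:fine}
\begin{enumerate}
\item The relation $\preceq$ is a partial order, and localization induces maps $M_{(F)}\to M_{(F')}$ for $F\preceq F'$.
\item The map $\lambda$ is continuous for the fine topology. The preimage of the smallest neighbourhood of $F$ is the open subscheme $X_{(F)}=\Spec\KK[M_{(F)}]$.
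\item If $M$ is seminormal, so is $M_{(F)}$. If $N\subseteq M$ is subintegral, then the fine topologies agree and $N_{(F)}\to M_{(F)}$ is a subintegral inclusion.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $F\preceq F'$. An idempotent $e\neq0$ of $M_F$ does not lie in $F'_F$, so its image in $M_{F'}$ is a nonunit, and in particular a nonzero idempotent. This gives both the transitivity and the maps.

(2) The ideal $\KK[E_F]$ is generated by finitely many idempotents. So $X_{(F)}$ is an open and closed subscheme of $\Spec\KK[M_F]$. It is the preimage of the set of faces $F'\supseteq F$ with $F'_F\cap E_F=\emptyset$.

(3) We have $a\in E_F$ if and only if $a+e=a$ for some idempotent $e\neq0$. Suppose that $M$ is seminormal, $a\neq\infty$ and $na+e=na$. Then $a$ and $a+e$ lie in $F(a)^\circ$ and have the same image in $G_{F(a)}$, so they are equal. Hence $E_F$ is radical, and Lemma~\ref{lem:sn} applies. For the last claim, $N_F\subseteq M_F$ is subintegral, so both have the same idempotents, and $E_F\cap N_F$ is the corresponding ideal of $N_F$.
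\end{proof}

From now on $\Spec M$ carries the fine topology. A sheaf $\mathcal F$ on it is a functor $F\mapsto\mathcal F_F$ on the poset. The groups $\H^j(U,\mathcal F)$ are computed by the finite complex with terms $\bigoplus_{F_0\prec\dots\prec F_j}\mathcal F_{F_j}$, where the chains lie in $U$. For a constant sheaf this is the simplicial cohomology of the order complex of $U$.

\section{Seminormal binoids}

\subsection{Semilocal toric schemes}

We need a semilocal version of the vanishing theorem of \cite{DFM}. The pushforward argument and the Mayer-Vietoris sequence in its proof are taken from \cite[Sections 3.4 and 4.2]{AB}.

\begin{lemma}\label{lem:toric}
Let $Y=\Spec L[S]$ be a normal affine toric variety over a field $L$. Let $Z\subseteq Y$ be a reduced union of orbit closures and let $\V=\ker(\O_Y^*\to\O_Z^*)$. Let $V$ be either $Y$, or the spectrum of a semilocal localization of $L[S]$ whose closed points lie in a single orbit. Then $\H^j(V,\V)=0$ for $j\geq1$. If $Z\neq\emptyset$, then $\H^0(Y,\V)$ is trivial as well.
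\end{lemma}
\begin{proof}
Choose an $\NN$-grading of $S$ with degree zero part $S^*$. The units of a reduced $\NN$-graded ring have degree zero. So if $Z\neq\emptyset$, both $Y$ and $Z$ have the unit group $L[S^*]^*$. This proves the last claim. Units also lift along any surjection from a semilocal ring. Thus $\O^*(V)\to\O_Z^*(V\cap Z)$ is always surjective, and it suffices to prove that $\H^j(V\cap Z,\O_Z^*)=0$ for all $Z$ and all $j\geq1$.

Suppose first that $Z=Y$. Let $\Lambda$ be the character lattice and let $\kappa:V_0\to V$ be the inclusion of the part of $V$ lying in the torus. Let $\mathcal G$ be the subsheaf of the constant sheaf $\Lambda$ formed by the characters that are units. We claim that
\[0\longrightarrow\mathcal G\longrightarrow\O_V^*\oplus\Lambda\longrightarrow\kappa_*\O^*_{V_0}\longrightarrow0\]
is exact. Only surjectivity needs an argument. The divisor of a germ $f\in(\kappa_*\O_{V_0}^*)_y$ agrees near $y$ with an invariant Weil divisor. So $f\O_y$ is generated by characters, and by Nakayama's Lemma by one of them. This proves the claim.

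Since $V_0$ is the spectrum of a factorial ring, rational functions and divisors form a flasque resolution of $\O_{V_0}^*$ that is exact on the sections over every open set. Its pushforward shows that $\kappa_*\O_{V_0}^*$ is acyclic.

Let $F$ be the face of the orbit containing the closed points of $V$ (for $V=Y$ take $F=S^*$), and let $P$ be the poset of faces containing $F$. Sending a face to the generic point of its orbit defines a continuous map $i:P\to V$, with $i^{-1}(V')=\lambda(V')$ for open $V'\subseteq V$. Hence $\mathcal G=i_*\O_S^*$. Moreover $(i_*\mathcal F)_y=\mathcal F_{\lambda(y)}$ for every sheaf $\mathcal F$ on $P$, so $i_*$ is exact. It follows that $\H^j(V,\mathcal G)=\H^j(P,\O^*_S)$. This vanishes for $j\geq1$, because $P$ has a least element. The exact sequence now shows that $\O_V^*$ is acyclic.

For general $Z$ we use induction on the number of orbits. If $Z$ is irreducible, it is a normal affine toric variety, and $V\cap Z$ is empty or of the kind just treated. Otherwise $Z=Z_1\cup Z_2$ with smaller unions of orbit closures. Their intersection is reduced, as a sum of radical monomial ideals is radical. The sequence
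\[1\longrightarrow\O_Z^*\longrightarrow\O_{Z_1}^*\oplus\O_{Z_2}^*\longrightarrow\O^*_{Z_1\cap Z_2}\longrightarrow1\]
is exact, and by the first paragraph it is exact on the sections over $V$. The long exact sequence finishes the induction.
\end{proof}

\subsection{Acyclicity of the sheaf of units}

Let $M$ be seminormal. Identifying elements of $\inte F$ that differ by an element of $A_F$ gives a quotient
\[M'=\{\infty\}\sqcup\bigsqcup_F(\inte F)/A_F\,.\]
It has the same faces and cones as $M$, and the groups $G_F/A_F$. So it is seminormal and tame. The ideal $\n=\ker(\KK[M]\to\KK[M'])$ is zero if $p=0$. Otherwise it is spanned by elements $T^a-T^b$ with $p^ra=p^rb$ for some $r$, so it is nilpotent.

\begin{theorem}\label{thm:acyclic}
If $M$ is seminormal, then $\H^j(\Spec\KK[M],\O^*)=0$ for all $j\geq1$. If moreover $0$ and $\infty$ are the only idempotents of $M$, then $\KK[M]^*/(1+\n)=\KK[M^*/A_{M^*}]^*$.
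\end{theorem}
\begin{proof}
The sheaf $1+\n\O_X$ has a finite filtration with coherent quotients, so it is acyclic. We may therefore replace $M$ by $M'$ and assume that $M$ is tame. We use induction on the number of faces, starting with the zero binoid, for which $X$ is empty.

Let $F$ be a maximal face. Then $F^\circ\cup\{\infty\}$ is a radical ideal, and the quotient $M_1$ is seminormal and tame with one face fewer. With $X_1=\Spec\KK[M_1]$ we have an exact sequence
\[1\longrightarrow\mathcal K\longrightarrow\O_X^*\longrightarrow\O_{X_1}^*\longrightarrow1\,,\]
and we have to show that $\mathcal K$ is acyclic.

The maps $\KK[M]\to\KK[F]\to\KK[\widetilde F]$ define a morphism $\pi:Y=\Spec\KK[\widetilde F]\to X$, which is finite by Lemma~\ref{lem:deep}. Let $Z\subseteq Y$ be defined by the ideal $\KK[\inte F]$, and let $\V=\ker(\O_Y^*\to\O_Z^*)$. By seminormality, the ideal $\KK[F^\circ]$ of $X_1$ maps bijectively onto the ideal of $Z$. So the ideal sheaves satisfy $\mathcal I_{X_1}\cong\pi_*\mathcal I_Z$, as sheaves of rings without unit. Now $1+h$, for $h$ in an ideal, is invertible if and only if $h+h'+hh'=0$ for some $h'$ in that ideal. Hence $\mathcal K\cong\pi_*\V$.

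Write $G_F=B_F\oplus\Lambda$ with $\Lambda$ free. Then $\widetilde F=B_F\times S$ for a normal affine monoid $S$, and $\KK[B_F]$ is a product of fields $L$. Thus $Y$ is the disjoint union of the toric varieties $\Spec L[S]$, and $Z$ is the union of their reduced boundaries. Lemma~\ref{lem:toric} gives $\H^j(Y,\V)=0$ for $j\geq1$.

Cohomology commutes with filtered intersections of affine open subsets, so for $x\in X$
\[(R^j\pi_*\V)_x=\H^j(Y\times_X\Spec\O_{X,x},\V)\,.\]
The scheme on the right is empty or semilocal, with set of closed points $\pi^{-1}(x)$. Every $g\in\widetilde F$ has a positive multiple in $\bar F$, so the vanishing of $T^g$ at $y\in Y$ depends only on $\pi(y)$. Hence $\pi^{-1}(x)$ meets at most one orbit in each component of $Y$. Lemma~\ref{lem:toric} applies again and gives $R^j\pi_*\V=0$ for $j\geq1$. Therefore $\H^j(X,\mathcal K)=\H^j(Y,\V)=0$ for $j\geq1$.

For the second statement, there is nothing to prove if $F=M^*$. Otherwise $0\notin\inte F$, since this element would correspond to a nonzero idempotent in $F^\circ$. So $Z$ meets every component of $Y$, and $\H^0(X,\mathcal K)$ is trivial by Lemma~\ref{lem:toric}. Thus $\KK[M]^*$ injects into $\KK[M_1]^*$, which equals $\KK[M^*]^*$ by induction. Since $\KK[M^*]\subseteq\KK[M]$, this injection is bijective.
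\end{proof}

\section{From units to linear algebra}

\subsection{Subintegral extensions}

If $p>0$, we fix a Cohen ring $C$ of $\KK$, that is, a complete discrete valuation ring with uniformizer $p$ and residue field $\KK$, together with a lift $\phi:C\to C$ of the Frobenius. These exist by \cite[Theorems 29.1 and 29.2]{Ma}. We extend $\phi$ to $C[M]$ by $\phi(T^a)=T^{pa}$.

\begin{definition}
We define the abelian group $\W(M)$ as $\KK[M]$ if $p=0$, and as $C[M]/(p-\phi)C[M]$ if $p>0$.
\end{definition}

Let $R$ be a $p$-adically complete ring without $p$-torsion and with a Frobenius lift $\phi$. The \emph{integral logarithm} of Oliver and Taylor (see \cite{Ol}, \cite{CPT}) is the homomorphism
\[\Log:R^*\longrightarrow R,\qquad\Log u=\frac1p\log\frac{u^p}{\phi(u)}\,.\]
For $u\in1+pR$ we have $\Log u=(p-\phi)(\frac1p\log u)$. So it induces a map $\Log:(R/p)^*\to R/(p-\phi)R$.

In characteristic zero, the isomorphism in the next statement is a monomial form of the exponential of Roberts and Singh \cite{RS}.

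\begin{proposition}\label{prop:sub}
Let $N\subseteq M$ be subintegral and put $\Q=\O^*_{\KK[M]}/\O^*_{\KK[N]}$. Then $\H^j(X,\Q)=0$ for $j\geq1$, the map $\W(N)\to\W(M)$ is injective, and there is an isomorphism
\[\H^0(X,\Q)\cong\W(M)/\W(N)\,,\]
natural in the pair $(M,N)$. If $p>0$, these groups are killed by a power of $p$, and the class of $u\in\KK[M]^*$ corresponds to the class of $\Log u$.
\end{proposition}
\begin{proof}
\emph{Elementary extensions.} If $b\in M\setminus N$ and $a$ is the largest multiple of $b$ outside $N$, then $2a,3a\in N$. Since $\KK[M]$ is a noetherian $\KK[N]$-module, $N\subseteq M$ is thus a finite tower of \emph{elementary} extensions, those of the form $M=N\cup(a+N)$ with $2a,3a\in N$.

Consider such an extension and put $z=T^a$. Both $\Q$ and $\O_{\KK[M]}/\O_{\KK[N]}$ are supported on $V(z)$, because $z=z^3/z^2$ elsewhere. At a point of $V(z)$, the local rings $R\subseteq R'$ satisfy $R'=R+zR'$, $z^2R'\subseteq R$ and $R^*=R\cap R'^*$. The map $zR'\to R'^*/R^*$, $h\mapsto1+h$, is a homomorphism, since
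\[\frac{(1+h)(1+h')}{1+h+h'}\in1+z^2R'\subseteq R^*\,.\]
It is surjective, with kernel $zR'\cap R$. We obtain an isomorphism
\begin{equation}\label{eq:elem}
\O_{\KK[M]}/\O_{\KK[N]}\longrightarrow\Q,\qquad h\longmapsto1+h\quad\text{for }h\in z\O_{\KK[M]}\,.
\end{equation}
So $\Q$ is acyclic. A tower $N\subseteq N'\subseteq M$ gives a short exact sequence of the sheaves $\Q$. Hence $\Q$ is acyclic for every subintegral extension, and $\H^0(X,\Q)$ is exact in towers.

\emph{Characteristic zero.} Let $a\in M$ and $f\in1+t\KK[[t]]$. Choose $m\geq1$ with $na\in N$ for all $n\geq m$, and a polynomial $g\equiv f$ modulo $t^m$. On $D(T^a)$, the function $T^a=T^{(m+1)a}/T^{ma}$ belongs to $\O_{\KK[N]}$. So $g(T^a)$ on $D(g(T^a))$ and $1$ on $D(T^a)$ glue to a global section $[f,a]$ of $\Q$. If $g^*$ is a polynomial with $fg^*\equiv1$ modulo $t^m$, then $(gg^*)(T^a)\in\KK[N]$. Hence along $V(T^a)$ the section is the inverse of the class of $g^*(T^a)$. This shows that $[f,a]$ is independent of the choices, and therefore multiplicative in $f$. It is trivial for $a\in N$. We get a natural homomorphism
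\[\KK[M]/\KK[N]\longrightarrow\H^0(X,\Q),\qquad cT^a\longmapsto[\exp(ct),a]\,.\]
For an elementary extension we can take $m=2$, and the map is \eqref{eq:elem} on global sections. By the Five Lemma it is always an isomorphism.

\emph{Characteristic $p$.} Let $\widehat\O_N\subseteq\widehat\O_M$ be the structure sheaves of the $p$-adic completions of $\Spec C[N]$ and $\Spec C[M]$. They are sheaves on $X$, and $\phi$ acts on them. The quotient $\mathcal D=\widehat\O_M/\widehat\O_N$ has no $p$-torsion, as $\O_{\KK[N]}\to\O_{\KK[M]}$ is injective. Since $\widehat\O_M$ is generated over $\widehat\O_N$ by finitely many monomials, $\phi^r=0$ on $\mathcal D$ for some $r$. The identity
\begin{equation}\label{eq:geom}
(p-\phi)(p^{r-1}+p^{r-2}\phi+\dots+\phi^{r-1})=p^r-\phi^r
\end{equation}
shows that $p-\phi$ is injective on $\mathcal D$, and that its cokernel $\mathcal P$ is killed by $p^r$. The same holds for $C[M]/C[N]$ in place of $\mathcal D$. By the Snake Lemma, $\W(N)\to\W(M)$ is injective, and $\mathcal P$ and $\W(M)/\W(N)$ are exact in towers.

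We have natural maps
\[\Log:\Q\longrightarrow\mathcal P\qquad\text{and}\qquad\W(M)/\W(N)\longrightarrow\H^0(X,\mathcal P)\,.\]
It is enough to prove that they are isomorphisms for elementary extensions. Indeed, the first is then always an isomorphism, so $\H^0(X,\mathcal P)$ is exact in towers, and the Five Lemma applies to the second.

In the elementary case $\phi=0$ on $\mathcal D$ and on $C[M]/C[N]$. So $\mathcal P=\O_{\KK[M]}/\O_{\KK[N]}$, and the second map is the identity of $\KK[M]/\KK[N]$. Let $h\in z\widehat\O_M$ be a germ at a point of $V(z)$. The ideal $z^2\widehat\O_M$ is stable under $\phi$ and lies in $\widehat\O_N$. It is a monomial ideal, so the quotient by it has no $p$-torsion. In this quotient $h^2=\phi(h)=0$, and therefore $\Log(1+h)=\frac1p\log(1+ph)=h$. Thus $\Log$ is inverse to \eqref{eq:elem}.
\end{proof}

\subsection{The contribution of $p$-torsion}

Let $p>0$ and let $M$ be seminormal. It remains to describe the group $1+\n$, which is trivial if $M$ is tame. Write $a\mapsto a'$ for the map $M\to M'$, and put
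\[J=\ker(C[M]\to C[M'])\,,\qquad\Omega=\bigoplus_{a'\in M'\setminus\{\infty\}}CT^{a'}\otimes_\ZZ A_{F(a)}\,.\]
Define a $C$-linear map $d:J\to\Omega$ and an additive map $\psi:\Omega\to\Omega$ by
\[d(T^{a+\alpha}-T^a)=T^{a'}\otimes\alpha\,,\qquad\psi(cT^{a'}\otimes\alpha)=\phi(c)T^{pa'}\otimes\alpha\,,\]
for $a\in\inte F$ and $\alpha\in A_F$. Then $d\phi=p\psi d$, so the following definition makes sense. It is modelled on the syntomic complex of weight one.

\begin{definition}
For seminormal $M$ we put
\[\cL(M)=\frac{\{(\xi,\omega)\in J\oplus\Omega\mid d\xi=\omega-\psi\omega\}}{\{((p-\phi)\eta,\ p\,d\eta)\mid\eta\in J\}}\,.\]
If $p=0$ we put $\cL(M)=0$.
\end{definition}

This group is functorial in $M$, and $(\xi,\omega)\mapsto\xi$ defines a map $\cL(M)\to\W(M)$. The next result adapts Oliver's exact sequence for $p$-adic group rings \cite[Theorem 6.6]{Ol}; see also \cite{CPT}.

\begin{proposition}\label{prop:wild}
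The rule $1+x\mapsto(\Log(1+x),dx)$, applied to lifts $x\in J$, induces a natural isomorphism $\ell:1+\n\to\cL(M)$.
\end{proposition}
\begin{proof}
Let $p^r$ kill all $A_F$, so that $p^r\Omega=0$ and $\phi^rJ=0$. By \eqref{eq:geom}, the denominator of $\cL(M)$ contains $p^{2r}J\oplus0$. So we may replace $J$ by its $p$-adic completion $\widehat J$ in the definition of $\cL(M)$. Let $P\subseteq\widehat J\oplus\Omega$ be the resulting numerator.

For $k\geq1$ let $J_k$ be the ideal of $C[M]$ spanned by the elements
\begin{equation}\label{eq:gen}
x=cT^ay_1\cdots y_k\,,\qquad y_i=T^{\alpha_i}-1,\quad c\in C,\quad a\in\inte F,\quad\alpha_i\in A_F\,,
\end{equation}
where the product is expanded in $C[G_F]$. Then $J_1=J$ and $J_kJ_l\subseteq J_{k+l}$. The module $C[\inte F]$ is free over $C[A_F]$. The augmentation ideal $I$ of $\ZZ[A_F]$ satisfies $I/I^2=A_F$, and $I^k\subseteq pI$ for large $k$. It follows that $d$ induces an isomorphism $J/J_2\cong\Omega$, that $p^r$ kills $J_k/J_{k+1}$, and that the $J_k$ define the $p$-adic topology on $J$. In particular, $1+\widehat J$ is a group, and $1+x\mapsto dx$ is a homomorphism from it onto $\Omega$ with kernel $1+\widehat J_2$.

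Put $\delta(x)=(\phi(x)-x^p)/p$. We have $\phi(y_i)=y_i^p+p\delta_i$, where $\delta_i\in y_i+y_i^2\ZZ[y_i]$. Expanding the product, we find for $x$ as in \eqref{eq:gen}
\begin{equation}\label{eq:delta}
\delta(x)\equiv p^{k-1}\phi(c)T^{pa}y_1\cdots y_k\pmod{J_{k+1}}\,.
\end{equation}
Moreover, $\delta(x+y)=\delta(x)+\delta(y)-\sum_{0<i<p}\frac1p\binom pi x^iy^{p-i}$. So $\delta$ preserves $J_k$ and induces an additive endomorphism of $J_k/J_{k+1}$. For $x\in\widehat J_k$, the same formula gives $\delta(1+x)\equiv\delta(x)-x$, and hence
\[\Log(1+x)=-\frac1p\log\Bigl(1+p\,\frac{\delta(1+x)}{(1+x)^p}\Bigr)\equiv x-\delta(x)\pmod{\widehat J_{k+1}}\,.\]

For $k=1$, \eqref{eq:delta} says that $\delta$ induces $\psi$ on $\Omega$. So our rule defines a homomorphism $1+\widehat J\to P$. For $k\geq2$, \eqref{eq:delta} shows that $\delta$ is nilpotent on $J_k/J_{k+1}$, so $1-\delta$ is bijective there. By completeness, $\Log:1+\widehat J_2\to\widehat J_2$ is bijective. The projection $P\to\Omega$ is surjective with kernel $\widehat J_2$. Hence $1+\widehat J\to P$ is an isomorphism.

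Finally, $1+\n=(1+\widehat J)/(1+p\widehat J)$. The group $1+p\widehat J$ consists of the elements $\exp(p\eta)$ with $\eta\in\widehat J$; the series converges also for $p=2$, since $\eta$ is topologically nilpotent. The image of $\exp(p\eta)$ in $P$ is $((p-\phi)\eta,p\,d\eta)$, and these elements form the denominator of $\cL(M)$.
\end{proof}

\section{Arbitrary binoid algebras}

\subsection{An acyclic resolution}

Let now $M$ be any binoid, and choose $M_0$ as in Lemma~\ref{lem:core}. The algebras of $M_0$, $M$ and $M^{\sn}$ have the same underlying space $X$. Let $\Q$ and $\Q^{\sn}$ be the quotients of $\O^*_{\KK[M]}$ and $\O^*_{\KK[M^{\sn}]}$ by their common subsheaf $\O^*_{\KK[M_0]}$. Then the sequence
\begin{equation}\label{eq:res}
1\longrightarrow\O^*_{\KK[M]}\longrightarrow\O^*_{\KK[M^{\sn}]}\oplus\Q\longrightarrow\Q^{\sn}\longrightarrow1\,,
\end{equation}
with second map $(u,v)\mapsto u\,\iota(v)^{-1}$, is exact. By Theorem~\ref{thm:acyclic} and Proposition~\ref{prop:sub}, its last two terms are acyclic on $X$. By Lemma~\ref{lem:fine} they are also acyclic on every $X_{(F)}$. In particular we get the following.

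\begin{corollary}\label{cor:affine}
For every binoid $M$ and every field $\KK$, we have $\H^j(\Spec\KK[M],\O^*)=0$ for $j\geq2$.
\end{corollary}

\subsection{Cohomology}

We define sheaves on $\Spec M$ by their stalks
\[\W_F=\W(M_{(F)})\,,\qquad\W^{\sn}_F=\W((M^{\sn})_{(F)})\,,\qquad\cL_F=\cL((M^{\sn})_{(F)})\,.\]
Let $\varepsilon$ run through the primitive idempotents of $\KK[B_F]$, and let $L_\varepsilon$ be the field $\varepsilon\KK[B_F]$. The sheaf $\T$ of \emph{locally monomial units} and its subsheaf $\A$ have the stalks
\[\T_F=\Bigl\{\sum_\varepsilon c_\varepsilon T^{g_\varepsilon}\Bigm|c_\varepsilon\in L_\varepsilon^*,\ g_\varepsilon\in G_F\Bigr\}\,,\qquad\A_F=\Bigl\{\sum_\varepsilon\varepsilon T^{\alpha_\varepsilon}\Bigm|\alpha_\varepsilon\in A_F\Bigr\}\,.\]
These are subgroups of $\KK[G_F]^*$. We have $\T_F\cong\prod_\varepsilon(L_\varepsilon^*\times G_F/B_F)$, and $\A_F$ is a finite $p$-group. The map $\T_F\to\KK[G_F/A_F]^*$ is surjective with kernel $\A_F$, because $\KK[G_F/A_F]$ is a product of Laurent polynomial rings over the fields $L_\varepsilon$.

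Proposition~\ref{prop:wild} gives a map $\ell:\A\to\cL$. Explicitly,
\[\ell\Bigl(\sum\varepsilon T^{\alpha_\varepsilon}\Bigr)=\Bigl(0,\ \sum\tilde\varepsilon\otimes\alpha_\varepsilon\Bigr)\,,\]
where $\tilde\varepsilon\in C[B_F]$ is the unique idempotent lifting $\varepsilon$. Indeed, $\phi$ fixes $\tilde\varepsilon$, so the lift $u=\sum\tilde\varepsilon T^{\alpha_\varepsilon}$ satisfies $\phi(u)=u^p$.

\begin{definition}
The \emph{unit complex} $\C^\bullet$ of $M$ over $\KK$ is the complex
\[\A\longrightarrow\T\oplus\cL\oplus\W\longrightarrow\W^{\sn}\]
in degrees $-1,0,1$, with the maps $u\mapsto(u^{-1},\ell(u),0)$ and $(t,(\xi,\omega),\mu)\mapsto\xi-\iota(\mu)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $M$ be a finitely generated commutative binoid and let $\KK$ be a field. Let $U\subseteq\Spec M$ be open in the fine topology, for instance $U=\Spec^\bullet M$. Then for all $j\geq0$
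\[\H^j_{\mathrm{Zar}}(U_\KK,\O^*)\cong\HH^j(U,\C^\bullet)\,.\]
In particular there is a long exact sequence
\[\cdots\to\H^j(U,\A)\to\H^j(U,\T)\oplus\HH^j(U,\cL\oplus\W\to\W^{\sn})\to\H^j(U_\KK,\O^*)\to\H^{j+1}(U,\A)\to\cdots\]
in which the groups $\H^j(U,\A)$ are finite. If $M$ is tame, which is automatic in characteristic zero, then
\[\H^j(U_\KK,\O^*)\cong\H^j(U,\T)\oplus\HH^j(U,\W\to\W^{\sn})\,.\]
\end{theorem}
\begin{proof}
The stalk of $R^i\lambda_*\mathcal F$ at $F$ is $\H^i(X_{(F)},\mathcal F)$. So \eqref{eq:res} is a resolution by $\lambda_*$-acyclic sheaves. Put $\mathcal E=\lambda_*\O^*_{\KK[M^{\sn}]}$ and $\W^0_F=\W((M_0)_{(F)})$. By the naturality in Proposition~\ref{prop:sub}, $R\lambda_*\O^*_X$ is represented by the complex
\begin{equation}\label{eq:two}
\mathcal E\oplus\W/\W^0\longrightarrow\W^{\sn}/\W^0
\end{equation}
in degrees $0$ and $1$, where the map is $-\iota$ on the second summand.

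The binoid $(M^{\sn})_{(F)}$ is seminormal, has the unit group $G_F$, and has no idempotents except $0$ and $\infty$. Theorem~\ref{thm:acyclic} therefore gives $\mathcal E_F=\T_F\cdot(1+\n)$ and $\T_F\cap(1+\n)=\A_F$. With Proposition~\ref{prop:wild} we obtain an exact sequence
\[0\longrightarrow\A\longrightarrow\T\oplus\cL\longrightarrow\mathcal E\longrightarrow0\,.\]
The map $\mathcal E\to\W^{\sn}/\W^0$ vanishes on $\T$, because $\KK[G_F]\subseteq\KK[(M_0)_{(F)}]$. On $1+\n$ it is $\Log$, so on $\cL$ it is $(\xi,\omega)\mapsto\xi$. Hence $\C^\bullet$ maps onto the complex \eqref{eq:two}. The kernel is the exact complex $\A\to\A\oplus\W^0\to\W^0$. So $R\lambda_*\O_X^*\cong\C^\bullet$ in the derived category, and taking hypercohomology on $U$ proves the formula.

The part of $\C^\bullet$ in degrees $0$ and $1$ is the direct sum of $\T$ and $[\cL\oplus\W\to\W^{\sn}]$, and the quotient by it is $\A[1]$. This gives the long exact sequence. If $M$ is tame, then $\A=\cL=0$.
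\end{proof}

By construction, the map $\H^j(U,\T)\to\H^j(U_\KK,\O^*)$ is induced by the inclusion $\T\subseteq\lambda_*\O_X^*$. Recall that $M$ is \emph{torsion-free} if $na=nb\neq\infty$ for some $n\geq1$ implies $a=b$.

\begin{corollary}\label{cor:ctf}
Let $M$ be cancellative and torsion-free. For every field $\KK$, every open $U\subseteq\Spec M$ and every $j\geq0$,
\[\H^j(U_\KK,\O^*)\cong\H^j(U,\O_M^*)\oplus\H^j(U,\KK^*)\oplus\HH^j(U,\W\to\W^{\sn})\,.\]
In particular, $\Pic^{\loc}(M)\to\Pic^{\loc}(\KK[M])$ is split injective. The last summand vanishes for all $U$ and $j$ if and only if $M$ is seminormal.
\end{corollary}
\begin{proof}
The fine topology is the usual one and all $G_F$ are free. So $M$ is tame and $\T=\O_M^*\oplus\KK^*$. Only the necessity of seminormality remains to be shown. Take $U=\Spec M$. Vanishing for $j=0$ says that all units of $\KK[M]$ are monomial. Then $M$ is reduced, and by torsion-freeness $\iota$ is injective. Vanishing for $j=1$ says that $\W(M^{\sn})/\W(M)=0$. Every proper elementary extension $N\subset N'$ between $M$ and $M^{\sn}$ contributes the nonzero subquotient $\KK[N']/\KK[N]$ to this group. So $M=M^{\sn}$.
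\end{proof}

\begin{remark}
Let $M^*=0$, let $R=\KK[M]$, and let $\mathfrak m$ be the ideal of the origin. Our results also apply to the local ring $R_{\mathfrak m}$. By excision, $\H^j(\Spec R_{\mathfrak m}\setminus\{\mathfrak m\},\O^*)=\H^{j+1}_{\{\mathfrak m\}}(X,\O^*)$ for $j\geq1$. By Corollary~\ref{cor:affine}, this group is $\H^j(\Spec^\bullet R,\O^*)$ for $j\geq2$, and the cokernel of $\Pic(R)\to\Pic^{\loc}(R)$ for $j=1$.
\end{remark}

\subsection{Examples}

\begin{example}
Let $S$ be a positive affine monoid with difference group $\ZZ^2$ and rays $F_1,F_2$. The punctured spectrum is $\{F_1,F_2,S\}$. The map $\W\to\W^{\sn}$ is injective, and its cokernel is supported at $F_1$ and $F_2$. So
\[\Pic^{\loc}(\KK[S])\cong\ZZ^2/(G_{F_1}+G_{F_2})\oplus\bigoplus_{i=1,2}\W^{\sn}_{F_i}/\W_{F_i}\,.\]
For $S$ generated by $(2,0),(1,2),(0,1)$, the ring is $\KK[u,v,w]/(v^2-uw^4)$. The localization at $(0,1)$ is normal, and the one at $(2,0)$ differs from its seminormalization by the points $(2k+1,1)$, $k\in\ZZ$. In every characteristic we obtain $\ZZ/2\oplus\bigoplus_{k\in\ZZ}\KK$.
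\end{example}

\begin{example}
If $M$ is finite, every nonunit of $M_F$ has a nonzero idempotent multiple. So the fine topology is discrete, in accordance with $\dim\KK[M]=0$. The usual topology cannot be used in Theorem~\ref{thm:main}: a finite binoid with $\Pic^{\loc}(M)=\ZZ/2$ is given in \cite[Section 3.4]{AB}.
\end{example}

\begin{example}
Let $p>0$ and $\KK[M]=\KK[\ZZ/p]\otimes\KK[\triangle]$. Then $\A$ is the constant sheaf $\ZZ/p$, and it is a direct summand of $\T$. For $U=\Spec^\bullet M$, the map from the direct sum to $\H^j(U_\KK,\O^*)$ in the long exact sequence has the kernel $\H^j(\triangle,\ZZ/p)$. So the finite correction occurs in every degree.
\end{example}

\subsection{The general monomial case}

Let $R=\KK[X_1,\dots,X_n]/I$ for a proper monomial ideal $I$. Let $\triangle$ be the simplicial complex of $\sqrt I$, with vertex set $V$, and write $X_F=\prod_{i\in F}X_i$. For $a\in\ZZ^n$ put
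\[\Sigma_a=\{F\in\triangle\mid a_i\geq0\text{ for }i\notin F,\ \ F\cup\supp a\notin\triangle\}\,.\]
These are the faces for which $X^a$ is a nilpotent element of $R_{X_F}$. For $F\in\Sigma_a$ let $\nu_a(F)$ be the least $m\geq1$ with $X^{ma}=0$ in $R_{X_F}$. This number does not increase when $F$ grows. So the simplicial coboundary defines a complex $D_a^\bullet$ in degrees $j\geq0$, with
\[D_a^j=\bigoplus_{\substack{F\in\Sigma_a,\ |F|=j+1\\ \nu_a(F)>1}}\ZZ\quad\text{if }p=0\,,\qquad D_a^j=\bigoplus_{F\in\Sigma_a,\ |F|=j+1}\ZZ/p^{\lceil\log_p\nu_a(F)\rceil}\quad\text{if }p>0\,.\]
For $p=0$ these are relative versions of the complexes in Takayama's formula for local cohomology \cite{Ta}.

\begin{corollary}\label{cor:monomial}
Let $\KK$ be perfect. Put $C=\KK$ if $p=0$, and let $C=W(\KK)$ be the ring of Witt vectors if $p>0$. Then
\[\H^j(\Spec^\bullet R,\O^*)\cong\bigoplus_{v\in V}\widetilde{\H}^{j-1}(\lk_\triangle(v),\ZZ)\oplus\H^j(\triangle,\KK^*)\oplus\bigoplus_{a\in\ZZ^n\setminus p\ZZ^n}C\otimes_\ZZ\H^j(D_a^\bullet)\,.\]
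\end{corollary}
\begin{proof}
We apply Corollary~\ref{cor:ctf} to the binoid $M$ of monomials of $R$. By Lemma~\ref{lem:sn}, $M^{\sn}$ is the binoid of monomials of $\KK[\triangle]$. The first two summands are then those of \eqref{eq:AB}, by \cite[Sections 2.1 and 2.3]{AB}. The map $\W\to\W^{\sn}$ is surjective, so the third summand is the cohomology of its kernel. If $p=0$, the stalk of the kernel at $F$ is spanned by the nonzero $X^a$ with $F\in\Sigma_a$.

If $p>0$, both sheaves decompose according to the sets of exponents $\{0\}$ and $\{a,pa,p^2a,\dots\}$, for $a\notin p\ZZ^n$. On the summand for $\{0\}$, and on the summand for $a$ at a face $F\notin\Sigma_a$, the map is bijective. For $F\in\Sigma_a$ the target is zero. With $r=\lceil\log_p\nu_a(F)\rceil$, the source is $\bigoplus_{i<r}CX^{p^ia}$ modulo the relations $pcX^{p^ia}=\phi(c)X^{p^{i+1}a}$, where $X^{p^ra}=0$. The map $cX^{p^ia}\mapsto p^i\phi^{-i}(c)$ identifies it with $C/p^r$, compatibly with enlarging $F$.

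In both cases, the \v{C}ech complex of the kernel for the acyclic coordinate covering of $\Spec^\bullet M$ is $\bigoplus_aC\otimes D_a^\bullet$. Since $C$ is flat over $\ZZ$, the result follows.
\end{proof}

\begin{example}
Let $R=\KK[X_1,X_2,X_3]/(X_3^m)$, with $\KK$ perfect of characteristic $p>0$. Here $\triangle$ is an edge, and $\H^1(D_a^\bullet)\neq0$ exactly when $a_1,a_2<0$ and $0<a_3<m$. So
\[\Pic^{\loc}(R)\cong\bigoplus_{\substack{a\notin p\ZZ^3\\ a_1,a_2<0<a_3<m}}W(\KK)/p^{\lceil\log_p(m/a_3)\rceil}\,.\]
For $m>p$ this group has elements of order $p^2$. In particular, it is not isomorphic to the cohomology of the coherent sheaf of nilpotent elements.
\end{example}

\end{document}
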